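\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Volume of balls and positive scalar curvature]{Volume of geodesic
balls in manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Munteanu and Wang that a complete
three-dimensional manifold with nonnegative Ricci curvature and scalar
curvature at least one has at most linear volume growth, and of their
estimate for decaying scalar curvature. The proof takes place at a single
scale and rests on the Bochner formula, the classical comparison theorems
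and the minimization of a convex functional. It works without change in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question raised by Gromov \cite{G} in 1986.
Throughout, manifolds are connected and without boundary, $S$ is the scalar
curvature, and $\V_p(R)$ is the volume of the geodesic ball $B_p(R)$.

\begin{question}
\label{Q} Do the conditions $\Ric\geq 0$ and $S\geq 1$ on a complete
manifold $(M^n,g)$ force $\V_p(R)\leq C\,R^{n-2}$ for all $R>0$?
\end{question}

Munteanu and Wang \cite[Theorem 1.2]{MW} settled the case $n=3$ with the
following theorem, which we set out to reprove.

\begin{theorem}[Munteanu--Wang]
\label{A} There is a universal constant $C$ such that every complete
manifold $(M^3,g)$ with $\Ric\geq 0$ has the following properties.

\begin{itemize}
\item If $S\geq 1$, then $\V_p(R)\leq C\,R$ for all $p\in M$ and $R>0$.

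\item Let $r(x)=d(p,x)$ for a fixed $p\in M$. If
$S\geq C_0/(r^{\alpha}+1)$ with $C_0>0$ and $\alpha\in[0,1]$, then
\begin{equation*}
\V_p(R_i)\leq \frac{C}{C_0}\,R_i^{\alpha+1}
\end{equation*}
along some sequence $R_i\to\infty$.
\end{itemize}
\end{theorem}

Both assertions come from one local inequality. Restricting the dimension
would not shorten its proof, so we state it in general.

\begin{theorem}
\label{B} Let $(M^n,g)$, $n\geq 3$, be complete with $\Ric\geq 0$. Then
\begin{equation*}
\V_p(R)\,\inf_{B_p(R)}S\leq C(n)\,R^{n-2}
\end{equation*}
for all $p\in M$ and $R>0$.
\end{theorem}

On $\mathbb{R}^{n-2}\times\mathbb{S}^2(a)$ the two sides are comparable for
all $R\geq a$, so only the constant can be improved. We do not consider the
further results of \cite{MW} on asymptotically nonnegative Ricci curvature.

What we offer is the proof rather than the statement. The argument in
\cite{MW} applies the Gauss--Bonnet theorem to the level sets of a harmonic
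function, and needs their connectedness, a parabolicity theorem and
gradient estimates. Chodosh, Li and Stryker \cite{CLS} found a second
approach through $\mu$-bubbles and the Cheeger--Colding almost splitting
theorem, by which Y.~Wang \cite{W} obtained Theorem \ref{B} for $n=3$. Zhou
and Zhu \cite{ZZ} bound the volume of a ball by constructing a connected
$\mu$-bubble that shields it and applying volume comparison for
hypersurfaces. For sharp asymptotic constants see \cite{AX,WXZ,ZZ}.
Question \ref{Q} was recently answered in all dimensions, independently by
Ge \cite{Ge} using the Fisher metric and the Nash entropy of the heat
kernel, by Antonelli \cite{An} using harmonic splitting maps, and by Kong
and Zhu \cite{KZ} using the heat kernel and quantitative splitting.
Extensions are due to Koirala \cite{K} and, for decaying scalar curvature,
to Qin \cite{Qin}. The proof below involves no level sets, geometric
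measure theory, splitting theorems, gradient estimates or heat kernel, and
no iteration over scales.

Here is the idea when $n=3$ and $R=1$. Write $V=\V_p(1)$. The Bochner
formula bounds $\int\Ric(X,X)$ by the Dirichlet energy of a vector field
$X$. Two fields $X_1,X_2$ supply a third direction, their common normal,
and the three directions together see the whole trace of $\Ric$. This leads
to
\begin{equation}
\int_M S\,\sigma^2\leq C\int_M\left(|\nabla X_1|^2+|\nabla X_2|^2\right),
\label{idea}
\end{equation}
where $\sigma$ measures how far $X_1$ and $X_2$ are from being linearly
dependent. As the exponential map does not increase volume, there are two
squared distance functions whose gradients have $\sigma^2\geq V/C$ on most
of the ball. These gradients may jump across the cut locus, but on most of
the ball they can be matched, to any accuracy, by fields of energy at most
$CV$. Then (\ref{idea}) gives $V^2\inf S\leq CV$, as required.

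The idea of applying the Bochner formula to the missing direction is taken
from the Hodge obstruction of Antonelli \cite{An} and the Weitzenb\"ock
estimate for line fields of Ge \cite[Lemma 3.9]{Ge}. These are the closest
earlier works, and Lemma \ref{L1} is a homogeneous version of that step.
The approximation in Lemma \ref{L3} is a penalized obstacle problem,
estimated in the manner of Brezis and Strauss \cite{BS}. Obstacle problems
were combined with Laplacian comparison to produce functions with bounded
Laplacian by Gigli and Mosconi \cite{GM}. To our knowledge, the new point
is to use distance functions in (\ref{idea}), so that the volume can be
read off at one scale from Lemma \ref{L2}.

Theorem \ref{B} is proved in Section \ref{s2}, and Theorem \ref{A} is
deduced from it in Section \ref{s3}.

\section{Proof of Theorem \ref{B}}\label{s2}

In this section $(M^n,g)$ is complete with $\Ric\geq 0$, and $C$ denotes
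constants depending only on $n$. We fix $p\in M$ and set
\begin{equation*}
r=d(p,\cdot),\qquad B=B_p(1),\qquad V=\V_p(1),\qquad
f_y=\tfrac12\,d(y,\cdot)^2 .
\end{equation*}

We first recall the textbook facts to be used (see \cite{L,P}). By the
Bishop--Gromov theorem, the Jacobian of $\exp_x$ is at most $1$ inside the
cut locus, and $\V_p(3)\leq 3^nV$. By Laplacian comparison,
$\Delta f_y\leq n$ weakly, that is,
\begin{equation}
-\int_M\langle\nabla f_y,\nabla\zeta\rangle\leq n\int_M\zeta
\label{lap}
\end{equation}
for all compactly supported $\zeta\in W^{1,2}(M)$ with $\zeta\geq 0$.
Finally, the integrated Bochner formula states that
\begin{equation}
\int_M\left(|\nabla X|^2+\Ric(X,X)\right)
=\int_M\left(|dX^{\flat}|^2+(\diver X)^2\right)
\label{boch}
\end{equation}
for every compactly supported vector field $X$ of class $W^{1,2}$, where
$X^\flat$ is the dual $1$-form. In particular,
\begin{equation}
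\int_M\Ric(X,X)\leq C\int_M|\nabla X|^2.
\label{ric}
\end{equation}

For $v_1,\dots,v_{n-1}\in T_xM$, let
\begin{equation*}
\sigma(v_1,\dots,v_{n-1})=\min\Big\{\Big|\sum_i a_iv_i\Big| :
a\in\mathbb{R}^{n-1},\ |a|=1\Big\}
\end{equation*}
be the least singular value of the map $a\mapsto\sum a_iv_i$. The
Cauchy--Schwarz inequality gives
\begin{equation}
|\sigma(v_1,\dots,v_{n-1})-\sigma(v_1',\dots,v_{n-1}')|^2
\leq\sum_i|v_i-v_i'|^2 .
\label{lip}
\end{equation}
Since a linear isomorphism and its adjoint have the same singular values,
we also have
\begin{equation}
\sigma^2\,|v|^2\leq\sum_i\langle v,v_i\rangle^2
\quad\text{for all }v\in\mathrm{span}\{v_1,\dots,v_{n-1}\}.
\label{adj}
\end{equation}

The scalar curvature enters only through the first lemma.

\begin{lemma}
\label{L1} Suppose that $M$ is oriented. Let $X_1,\dots,X_{n-1}$ be
compactly supported vector fields of class $W^{1,2}$, and let
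$\sigma=\sigma(X_1,\dots,X_{n-1})$. Then
\begin{equation*}
\int_M S\,\sigma^2\leq C\sum_i\int_M|\nabla X_i|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
By density and (\ref{lip}), we may take the $X_i$ to be smooth. Then
(\ref{lip}) and parallel transport show that $\sigma$ is Lipschitz, with
$|\nabla\sigma|^2\leq\sum|\nabla X_i|^2$ almost everywhere.

On the open set $\{\sigma>0\}$ the $X_i$ span a hyperplane. Let $\nu$ be
its unit normal, chosen so that $(X_1,\dots,X_{n-1},\nu)$ is positively
oriented. For any tangent vector $e$, the vector $\nabla_e\nu$ lies in this
hyperplane, and
$\langle\nabla_e\nu,X_i\rangle=-\langle\nu,\nabla_eX_i\rangle$. So
(\ref{adj}) yields $\sigma^2|\nabla\nu|^2\leq\sum|\nabla X_i|^2$. Hence
the field $Z=\sigma\nu$, extended by zero to $\{\sigma=0\}$, is Lipschitz
and compactly supported, and almost everywhere
\begin{equation}
|\nabla Z|^2\leq 2\sum_i|\nabla X_i|^2 .
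\label{Z}
\end{equation}

At a point where $\sigma>0$, diagonalize the restriction of $\Ric$ to
$\nu^{\perp}$ in an orthonormal basis $e_1,\dots,e_{n-1}$, with eigenvalues
$\rho_j\geq 0$. By (\ref{adj}) again,
\begin{equation*}
\sigma^2\sum_j\rho_j\leq\sum_{i,j}\rho_j\langle e_j,X_i\rangle^2
=\sum_i\Ric(X_i,X_i).
\end{equation*}
As $S=\Ric(\nu,\nu)+\sum\rho_j$, this means that
\begin{equation*}
S\,\sigma^2\leq\Ric(Z,Z)+\sum_i\Ric(X_i,X_i),
\end{equation*}
which is also true where $\sigma=0$. Integrate, and apply (\ref{ric}) and
(\ref{Z}).
\end{proof}

The second lemma converts volume into linear independence.

\begin{lemma}
\label{L2} Let $s=\sqrt{V}/(n\,2^n)$. There are points
$y_1,\dots,y_{n-1}\in B$ such that
\begin{equation*}
\Vol\left\{x\in B:\sigma\big(\nabla f_{y_1}(x),\dots,
\nabla f_{y_{n-1}}(x)\big)\leq s\right\}\leq \frac V4 .
\end{equation*}
\end{lemma}

\begin{proof}
The pairs $(x,y)\in B\times B$ with $y$ in the cut locus of $x$ form a
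relatively closed null set. For all other pairs,
$\nabla f_y(x)=-\exp_x^{-1}(y)$ is smooth in $(x,y)$ and has length less
than $2$.

Fix $x\in B$, and let $P\subset T_xM$ be a subspace of dimension at most
$n-2$. The vectors of length less than $2$ within distance $t$ of $P$ lie
in a box of volume $4^{n-2}(2t)^2$. Since the Jacobian of $\exp_x$ is at
most $1$,
\begin{equation}
\Vol\left\{y\in B:\mathrm{dist}\big(\nabla f_y(x),P\big)\leq t\right\}
\leq 4^{n-1}t^2 .
\label{tube}
\end{equation}

Write $v_i=\nabla f_{y_i}(x)$. Every unit vector in $\mathbb{R}^{n-1}$ has
a coordinate of absolute value at least $1/\sqrt n$. So if
$\sigma(v_1,\dots,v_{n-1})\leq s$, then some $v_i$ lies within distance
$\sqrt n\,s$ of the span of the other $n-2$ vectors. For each $i$, apply
(\ref{tube}) to $y_i$ with the remaining points held fixed. It follows that
the tuples $(y_1,\dots,y_{n-1})\in B^{n-1}$ with
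$\sigma(v_1,\dots,v_{n-1})\leq s$ have measure at most
\begin{equation*}
(n-1)\cdot 4^{n-1}n\,s^2\cdot V^{n-2}\leq\tfrac14\,V^{n-1}.
\end{equation*}
This holds for every $x\in B$, so the lemma follows from Fubini's theorem.
\end{proof}

The third lemma replaces $\nabla f_y$ by a field of controlled energy. It
is essential that the energy bound does not depend on the accuracy
$\delta$.

\begin{lemma}
\label{L3} For every $y\in B$ and $\delta>0$, there is a compactly
supported vector field $X$ of class $W^{1,2}$ such that
\begin{equation*}
\int_M|\nabla X|^2\leq C\,V\qquad\text{and}\qquad
\Vol\left\{x\in B:|X-\nabla f_y|>\delta\right\}\leq\frac{V}{4n}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $f=f_y$ and $D=B_p(2)$, and note that $|\nabla f|\leq 4$ on $B_p(3)$.
Set
\begin{equation*}
C_1=(2n+4)\,3^n,\qquad K=12\,n\,C_1,\qquad \eta=\delta^2/K .
\end{equation*}
The functional
\begin{equation*}
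J(w)=\int_D\Big(\tfrac12|\nabla(f+w)|^2+\tfrac12w^2+K\sqrt{w^2+\eta^2}\Big)
\end{equation*}
is convex, continuous and coercive on $W_0^{1,2}(D)$, so it has a minimizer
$w$. The function $u=f+w$ is a weak solution of
\begin{equation}
\Delta u=w+K\beta(w)\ \text{ on }D,\qquad\text{where }
\beta(t)=\frac{t}{\sqrt{t^2+\eta^2}} .
\label{EL}
\end{equation}
The right side is in $L^2(D)$, so $u\in W^{2,2}_{\mathrm{loc}}(D)$ by
interior regularity \cite[Theorem 8.8]{GT}. We take
\begin{equation*}
X=\phi\,\nabla u,\qquad \phi=\min\{1,(3-2r)_+\}.
\end{equation*}

From $J(w)\leq J(0)$ we get
$\int_D(|\nabla u|^2+w^2)\leq\int_D|\nabla f|^2\leq CV$. Moreover, by
(\ref{EL}) and $|\beta|\leq 1$,
\begin{equation*}
|dX^{\flat}|=|d\phi\wedge du|\leq 2|\nabla u|,\qquad
|\diver X|\leq |w|+K+2|\nabla u| .
\end{equation*}
Since $\Ric\geq0$ and $K$ depends only on $n$, the first assertion follows
from (\ref{boch}).

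For the second, extend $\psi=\beta(w)\in W^{1,2}_0(D)$ by zero, and let
$\chi=\min\{1,(3-r)_+\}$. Then $0\leq\chi+\psi\leq 2$. Test (\ref{EL})
against $\psi$, discard the term $w\beta(w)\geq 0$, and use (\ref{lap})
with $\zeta=\chi+\psi$. This gives
\begin{align*}
\int_D\left(\beta'(w)|\nabla w|^2+K\beta(w)^2\right)
&\leq-\int_M\langle\nabla f,\nabla\psi\rangle\\
&\leq n\int_M(\chi+\psi)+\int_M\langle\nabla f,\nabla\chi\rangle\\
&\leq(2n+4)\,\V_p(3)\leq C_1V .
\end{align*}
Both terms of the first integrand are nonnegative. We have
$\beta'(w)\geq 1/(3\eta)$ where $|w|\leq\eta$, and $\beta(w)^2\geq 1/2$
where $|w|\geq\eta$. In either case the integrand is at least $K/3$
wherever $|\nabla w|>\delta$. Therefore
\begin{equation*}
\Vol\{x\in D:|\nabla w|>\delta\}\leq\frac{3C_1V}{K}=\frac{V}{4n}.
\end{equation*}
As $X-\nabla f=\nabla w$ on $B$, the lemma is proved.
\end{proof}

It remains to put the three lemmas together.

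\begin{proof}[Proof of Theorem \ref{B}]
By scaling, we may assume that $R=1$. We may also assume that $M$ is
oriented. Indeed, a unit ball in the orientation cover projects onto $B$,
so it has the same infimum of $S$ and at least the same volume.

Take $s$ and $y_1,\dots,y_{n-1}$ from Lemma \ref{L2}, and let $X_i$ be the
field given by Lemma \ref{L3} for $y=y_i$ and $\delta=s/(2n)$. Removing
from $B$ the exceptional sets of these two lemmas leaves a set of volume at
least $V/2$. On that set $\sigma=\sigma(X_1,\dots,X_{n-1})\geq s/2$, by
(\ref{lip}). Since $S\geq 0$ on $M$, Lemma \ref{L1} yields
\begin{equation*}
\frac{V}{2}\cdot\frac{s^2}{4}\,\inf_BS\leq\int_MS\,\sigma^2
\leq C\sum_i\int_M|\nabla X_i|^2\leq C\,V .
\end{equation*}
Because $s^2=V/(n^2\,4^n)$, we conclude that $V\inf_BS\leq C$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

We restate the theorem in a slightly stronger form, in which the second
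estimate holds for every radius $R\geq1$ and every $\alpha\geq 0$.

\begin{theorem}
There is a universal constant $C$ such that the following hold for every
complete manifold $(M^3,g)$ with $\Ric\geq 0$ and every $p\in M$, where
$r=d(p,\cdot)$.

\begin{itemize}
\item If $S\geq 1$, then $\V_p(R)\leq C\,R$ for all $R>0$.

\item If $S\geq C_0/(r^{\alpha}+1)$ with $C_0>0$ and $\alpha\geq 0$, then
$\V_p(R)\leq \frac{C}{C_0}\,R^{\alpha+1}$ for all $R\geq 1$.
\end{itemize}
\end{theorem}

\begin{proof}
The infimum of $S$ over $B_p(R)$ is at least $1$ in the first case, and at
least $C_0/(2R^{\alpha})$ in the second. Theorem \ref{B} with $n=3$ gives
both estimates with $C=2\,C(3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} G. Antonelli, \emph{Universal volume growth bounds from
positive intermediate curvature}, arXiv:2608.14507.

\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and
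Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem{BS} H. Brezis and W. Strauss, \emph{Semi-linear second-order
elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CLS} O. Chodosh, C. Li and D. Stryker, \emph{Volume growth of
3-manifolds with scalar curvature lower bounds}, Proc. Amer. Math. Soc. 151
(2023); arXiv:2207.13806.

\bibitem{Ge} J. Ge, \emph{Heat kernel geometry and Gromov's volume growth
conjecture}, arXiv:2608.13553.

\bibitem{GM} N. Gigli and S. Mosconi, \emph{The abstract Lewy--Stampacchia
inequality and applications}, J. Math. Pures Appl. 104 (2015), 258--275.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{G} M. Gromov, \emph{Large Riemannian manifolds}, Curvature and
topology of Riemannian manifolds (Katata, 1985), Lecture Notes in Math.
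1201, Springer, 1986, 108--121.

\bibitem{K} R. Koirala, \emph{Volume growth under positive intermediate
curvature and a Ricci lower bound}, arXiv:2608.17977.

\bibitem{KZ} B. Kong and X. Zhu, \emph{Positive scalar curvature and volume
growth}, arXiv:2608.14438.

\bibitem{L} P. Li, \emph{Geometric analysis}, Cambridge University Press,
2012.

\bibitem{MW} O. Munteanu and J. Wang, \emph{Geometry of three-dimensional
manifolds with positive scalar curvature}, arXiv:2201.05595.

\bibitem{P} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer,
2016.

\bibitem{Qin} L. Qin, \emph{On Gromov's volume growth theorem},
arXiv:2611.27878.

\bibitem{W} Y. Wang, \emph{Effective volume growth of three-manifolds with
positive scalar curvature}, arXiv:2405.03023.

\bibitem{WXZ} G. Wei, G. Xu and S. Zhang, \emph{Volume growth and positive
scalar curvature}, arXiv:2405.04001.

\bibitem{ZZ} J. Zhou and J. Zhu, \emph{Optimal volume bound and volume
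growth for Ricci-nonnegative manifolds with positive bi-Ricci curvature},
arXiv:2406.18343.

\end{thebibliography}

\end{document}
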